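# FIXED-DOMAIN CURVE COUNTS ON GENERAL FANO HYPERSURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a general Fano hypersurface of any degree, the Gromov–Witten invariants with fixed domain and point constraints are enumerative once the number of points exceeds an explicit linear function of the genus. This settles the asymptotic enumerativity problem of Lian and Pandharipande for general hypersurfaces. To exclude contributions from bubble trees, we bound the locus swept out by rational curves through an arbitrary point. The bound comes from the leading order term of a section of their dual obstruction bundle.

## 0. Introduction

A basic enumerative problem is to count maps from a given curve to a given variety with prescribed values at given points. Let $X$ be a complex Fano manifold of dimension $r$. Let $(C,p_1,\dots,p_n)$ be a general pointed curve of genus $g$, with $2g-2+n>0$, and let $x_1,\dots,x_n\in X$ be general. If
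$$c_1(X)\cdot\beta=r(n+g-1),\tag{0.1}$$
one expects finitely many maps $f:C\to X$ of class $\beta$ with $f(p_i)=x_i$.

Gromov–Witten theory gives a virtual count. Under
$$\tau:\overline{\mathcal M}_{g,n}(X,\beta)\longrightarrow \overline{\mathcal M}_{g,n}\times X^n$$
the virtual class pushes forward to a multiple of the fundamental class. This multiple, the *virtual Tevelev degree* $\mathrm{vTev}^X_{g,n,\beta}$, is determined by the small quantum cohomology of $X$ [BP], [Ce]. We call it *enumerative* if the general fiber of $\tau$ consists of finitely many reduced points, all of them unobstructed maps with smooth domain. It then equals the actual count.

Lian and Pandharipande [LP] suggested that for fixed $X$ and $g$ this should hold for all large $n$. They proved it for smooth hypersurfaces of degree $d\ge3$ with $r>(d+1)(d-2)$. Beheshti, Lehmann, Lian, Riedl, Starr and Tanimoto [B+] extended the range to $d\le (r+4)/3$.

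The latter authors also showed that the statement fails for some special smooth hypersurfaces. For example, the Fermat hypersurface of degree $r+1\ge4$ has a hyperplane section which is a cone, with vertex $y$. A line and a conic then join $y$ to a general point. The constant map $C\to y$, with $n$ such chains and some further lines attached, lies in the general fiber of $\tau$ for every $g\ge1$ and every $n$.

This leaves the question for a general hypersurface. We answer it in the whole Fano range.

**Theorem 0.1.** *Let $X\subset\mathbb P^{r+1}$ be a general hypersurface of degree $d\le r+1$, where $r\geq3$, and let $\iota=r+2-d$ be its index. Then $\mathrm{vTev}^X_{g,n,\beta}$ is enumerative whenever (0.1) holds and*
$$n>(r+1)g\quad\text{if }\iota\ge2,\qquad\qquad n\ge4(r+1)(g+1)\quad\text{if }\iota=1.$$
*The Zariski open set of such $X$ is independent of $g$ and $n$.*

As the example shows, we must control the rational curves through every point of $X$. Let $Z_e(y)$ be the union of the integral rational curves of degree $e$ in $X$ through $y$. Its expected dimension is at most $\iota e-1$.

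**Theorem 0.2.** *Let $X$ be as in Theorem 0.1.*

*(a) If $\iota\ge2$, then $\dim Z_e(y)\le \iota e-1$ for all $y\in X$ and $e\ge1$.*

*(b) If $\iota=1$, then $\dim Z_e(y)\le e$ for all $y\in X$ and $e\ge1$.*

*(c) If $\iota=1$, $e\ge2$, and $Y\subset X$ is any irreducible subvariety, then the rational curves of degree $e$ in $Y$ through a general point of $Y$ sweep out a set of dimension at most $e-1$.*

For $\iota\ge3$, part (a) follows from the work of Riedl and Yang [RY1], which builds on [HRS]. For $\iota=2$, Tseng [T] obtained the expected dimension of the spaces of rational curves in degrees up to about $(1-1/\sqrt2)r$. We need all degrees and all indices, and we use a different argument.

If $Z_e(y)$ is too large, its curves are obstructed. We vary the equation of $X$, in the tradition of Clemens, Ein and Voisin [E], [V], and find that all their obstructions define functionals in one vector space of dimension at most $r$. The derivatives of a section of the dual obstruction bundle therefore satisfy a linear relation. The leading term of this relation forces the obstruction to have small support, and a parameter count excludes that.

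Section 1 deduces Theorem 0.1 from Theorem 0.2, which is proved in Section 2. Section 3 works out an example.

## 1. Analysis

### 1.1. Setup

In this section, degrees of curves in $X$ are anticanonical. Fix a smooth stable pointed curve $(C,p_1,\dots,p_n)$ without automorphisms. For an irreducible family $\mathcal F$ of stable maps to a projective variety $Y$, let $h(\mathcal F)$ be the dimension of its image in $Y^n$ under evaluation.

A stable map whose domain stabilizes to $(C,p_1,\dots,p_n)$ will be called a *bubble tree*. It consists of a *base* $f_0:C\to Y$ with trees of rational curves, the *bubbles*, attached. Each tree carries at most one marking, so by stability it has positive degree.

The $i$-th *tail* is the chain of bubbles joining $p_i$ to the $i$-th marking. Let $t_i$ be the sum of the degrees of the image curves of its nonconstant components.

We stratify families of bubble trees so that their combinatorial type and all these degrees are constant. If $\mathcal G$ is such an irreducible family and $\mathcal G_0$ is its family of bases, then
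$$h(\mathcal G)\le h(\mathcal G_0)+\sum_i s_i.\tag{1.1}$$
Here $s_i$ is the dimension of the set of endpoints of the $i$-th tails with a given general starting point. Apply Theorem 0.2 to the successive components of a tail in $X$. This gives
$$s_i\le t_i,\qquad\text{and}\qquad s_i\le t_i-1\quad\text{if }\iota\ge2\text{ and }t_i>0.\tag{1.2}$$

**Outline of the proof of Theorem 0.1.** As in [LP] and [B+], we must show that no family with bubbles dominates $X^n$. If the base passes through more than $g$ of the points $x_i$, it is unobstructed and a dimension count suffices. Otherwise almost every marking has a tail, and the bases must move in a family of excess dimension about $n$. Propositions 1.2 and 1.3 show that this is impossible.

### 1.2. Breaking a family

We use the following form of Mori's bend and break (see [K, II.5]).

**Lemma 1.1.** *Let $\mathcal F\subset\operatorname{Mor}(C,Y)$ be irreducible, with $h(\mathcal F)>\dim Y$. There is an irreducible family $\mathcal G$ of bubble trees in $Y$, of the same total degree and with at least one bubble, such that $h(\mathcal G)\ge h(\mathcal F)-1$.*

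**Proof.** Let $\overline{\mathcal F}$ be the closure of $\mathcal F$ in the projective moduli space of bubble trees. Let $\Sigma\subset Y^n$ be its image, and let $\Sigma'$ be the image of the closed locus with bubbles.

Suppose $\Sigma'$ has codimension at least two in $\Sigma$. A general nonempty fiber of the first projection $\Sigma\to Y$ has positive dimension, so it contains a complete curve missing $\Sigma'$. Choose a complete irreducible curve $T\subset\overline{\mathcal F}$ mapping onto it.

Then $T\subset\operatorname{Mor}(C,Y)$, and the map $T\times C\to Y$ contracts $T\times\{p_1\}$. By the rigidity lemma it factors through $C$, a contradiction. $\square$

**Proposition 1.2.** *If $\iota\ge2$, every irreducible family $\mathcal F$ of degree $D$ maps $C\to X$ satisfies $h(\mathcal F)\le D+r$.*

**Proof.** Use induction on $D$. We may assume $h(\mathcal F)>r$ and take $\mathcal G$ from Lemma 1.1. Let $D_0<D$ be the degree of its bases.

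We have $1+\sum s_i\le D-D_0$. This follows from (1.2) if some $t_i>0$, and otherwise all $s_i$ vanish. By (1.1) and induction,
$$h(\mathcal F)\le1+(D_0+r)+\sum s_i\le D+r.\qquad\square$$

### 1.3. Index one

When $\iota=1$, multiple covers of lines violate Proposition 1.2. The following weaker estimate is enough.

**Proposition 1.3.** *Let $\iota=1$. Fix $C$, an irreducible subvariety $Y\subset X$, and a degree $D$. For general $p_1,\dots,p_n$, every irreducible family $\mathcal F$ of degree $D$ maps $C\to Y$ satisfies*
$$h(\mathcal F)\le D+\tfrac34n+r+\dim Y.$$

**Proof.** Let $\Phi$ be the variety of lines on $X$, and let $U\to\Phi$ be the universal line. By Theorem 0.2(b), the map $U\to X$ is finite. The hyperplane class $H$ is therefore ample on $U$.

Choose $\gamma$ so that $\gamma H$ minus the Plücker class is ample on $U$. One value works on a dense open set of hypersurfaces. Put $K=2(r-1)\gamma$. By Lemma 2.1 below, we may assume that $\dim\Phi\le r-2$ and that $\Phi$ contains no rational curve of degree at most $K$.

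**Maps to $\Phi$.** A family of maps $C\to\Phi$ of Plücker degree $\Delta$ has dimension at most
$$r-2+(r-1)\Delta/K.\tag{1.3}$$
To see this, choose enough auxiliary marked points that $h$ equals the dimension, and repeat the induction of Proposition 1.2. If $\nu$ tails are nonconstant, then $1+\sum s_i\le(r-1)\max(\nu,1)$, while the degree drops by at least $K\max(\nu,1)$.

We now use induction on $\dim Y$, and then on $D$. The case of a point is clear.

**Suppose $Y$ is covered by lines.** By Lemma 2.1(b), there is a subvariety $T\subset\Phi$ for which $U|_T\to Y$ is an isomorphism outside a proper closed set $Y'\subset Y$. Families mapping into $Y'$ are covered by induction.

Otherwise, a general member of $\mathcal F$ lifts to $U$ and projects to a map $\varphi:C\to\Phi$ of degree $\Delta\le\gamma D$. By (1.3), these projections depend on at most $r-2+D/2$ parameters.

For fixed $\varphi$, the lifts are sections of a ruled surface, with normal bundles of degree $2D-\Delta$. They depend on at most $2D+1$ parameters, and their values at the $p_i$ depend on at most $n$. Thus
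$$h(\mathcal F)\le r-2+\tfrac12D+\min(n,2D+1)\le D+\tfrac34n+r.$$

**Suppose $Y$ is not covered by lines.** By Theorem 0.2(c), there is a proper closed set $Y'\subset Y$ with the following property. It contains all lines of $Y$, and for $y\in Y\setminus Y'$ the rational curves of degree $t$ in $Y$ through $y$ sweep out dimension at most $t-1$.

Consider the finitely many components of $\operatorname{Mor}(C,Y)$ of degree at most $D$ which do not map into $Y'$. Since the $p_i$ are general, a general member of each such component sends no $p_i$ into $Y'$.

We may assume $h(\mathcal F)>\dim Y$. Take $\mathcal G$ from Lemma 1.1, with bases of degree $D_0<D$. By (1.1) and (1.2),
$$h(\mathcal F)-D\le1+h(\mathcal G_0)-D_0.\tag{1.4}$$
If $\mathcal G_0$ maps into $Y'$, induction on $\dim Y$ finishes the proof.

Otherwise let $\mathcal F_0$ be a component of $\operatorname{Mor}(C,Y)$ containing $\mathcal G_0$. We claim that
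$$h(\mathcal F)-D\le h(\mathcal F_0)-D_0.$$
If all $t_i=0$, this follows from (1.1) and $D_0<D$. So suppose $t_i>0$ for some $i$.

- If a general base sends $p_i$ outside $Y'$, the first nonconstant component of the tail gives $s_i\le t_i-1$. This removes the $1$ from (1.4).
- If every base sends $p_i$ into $Y'$, then $h(\mathcal G_0)\le h(\mathcal F_0)-1$, by the choice of the marked points.

The claim follows, and induction on $D$ completes the proof. $\square$

### 1.4. Proof of Theorem 0.1

First recall an observation used in [LP]. If an irreducible family of maps $f:C\to X$ dominates $X^{g+1}$ by evaluation at $g+1$ distinct points, then its general member satisfies
$$H^1(C,f^*T_X)=0.\tag{1.5}$$
Indeed, by generic smoothness the sections of $f^*T_X$ take arbitrary values at those points. Every line bundle quotient of $f^*T_X$ therefore has at least $g+1$ independent sections. Hence there is no nonzero map $f^*T_X\to K_C$, and (1.5) follows by Serre duality.

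Let $(C,p_1,\dots,p_n)$ be general, and let $\mathcal G$ be an irreducible family of bubble trees of class $\beta$ which dominates $X^n$. Let $D$ be the degree of its bases and $N$ the number of indices with $t_i>0$. Write
$$r(n+g-1)=D+\sum t_i+t',\qquad t'\ge0.$$

We may restrict $\mathcal G$ so that the last nonconstant component of each tail is free, since it passes through a general point [K, II.3]. The free maps $\mathbb P^1\to X$ of degree $t$ with a given value at $0$ form a space of dimension $t$. Reparametrizations account for two dimensions, so their images sweep out dimension at most $t-1$.

Thus $s_i\le t_i-1$ whenever $t_i>0$, in every index. Since $h(\mathcal G)=rn$, inequality (1.1) gives
$$h(\mathcal G_0)\ge D+r(1-g)+N+t'.\tag{1.6}$$

Suppose $N\ge n-g$. If $\iota\ge2$, Proposition 1.2 and (1.6) give $n\le(r+1)g$. If $\iota=1$, Proposition 1.3 gives $n\le4(r+1)g+4r$. Both contradict the hypothesis.

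So at least $g+1$ of the points $x_i$ are values $f_0(p_i)$ of the base. By (1.5), we have $h(\mathcal G_0)\le D+r(1-g)$. Now (1.6) forces $N=t'=0$, so there are no bubbles.

By (1.5) and generic smoothness, every point of a general fiber of $\tau$ is unobstructed and $\tau$ is étale there. $\square$

## 2. Computations

**Notation.** Write $\mathbb P^{r+1}=\mathbb P(V)$ and $S_a=\operatorname{Sym}^aV^*$. Let $X_F$ be the hypersurface defined by $F\in S_d$; we consider only smooth $X_F$. Put $A_a=H^0(\mathbb P^1,\mathcal O(a))$, viewed as polynomials in $z$.

A map $f:\mathbb P^1\to\mathbb P(V)$ of degree $e$, birational onto its image $R$, has *type* $(j,\delta)$ if $R$ spans a linear space of dimension $e-j$ and has arithmetic genus $\delta$. The facts (A1)–(A3) about such curves are stated in the Appendix.

### 2.1. Lines

Part (a) of the next lemma is standard; see [HRS] and [Pu]. The absence of rational curves in (c) is also a result of Riedl and Yang [RY2]. We prove it by the method of [E], [V] and [Pa].

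**Lemma 2.1.** *Let $X$ be general.*

*(a) Parts (a) and (b) of Theorem 0.2 hold for $e=1$.*

*(b) If $\iota=1$ and an irreducible subvariety $Y\subset X$ is covered by lines, then $U|_T\to Y$ is birational for some subvariety $T\subset\Phi$.*

*(c) If $\iota=1$, then $\dim\Phi\le r-2$. For any $K$ fixed in advance, $\Phi$ contains no rational curve of degree at most $K$.*

**Proof.** (a) Expand $F=F_1+\dots+F_d$ at a point $y\in X$. The lines through $y$ are the common zeros of the $F_a$ in $\mathbb P^r$.

Suppose $F_1,\dots,F_{a-1}$ is a regular sequence and $a\le\min(d,r)$. Each component of its zero set has dimension $r-a+1$. Vanishing on such a component imposes at least $\binom{r+1}{a}\ge r+1$ conditions on $F_a$.

The point $y$ has only $r$ parameters. So on a general $X$, the sequence $F_1,\dots,F_{\min(d,r)}$ is regular at every point. This proves (a).

(b) We first show that no line meets infinitely many lines of $X$. Consider configurations consisting of a line and $r-1$ pairwise disjoint lines meeting it. In $\mathbb P^{r+1}$ they have $2r+(r-1)(r+1)$ parameters.

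Each configuration imposes $d+1+(r-1)d$ conditions on $F$. Indeed, choose one of the $r-1$ lines. Products of linear forms vanishing on the other lines of the configuration span, on the chosen line, all forms of degree $d$ vanishing at its node. As $d=r+1$, these configurations in a general $X$ have dimension at most $r-2$.

Now suppose an irreducible one-parameter family of lines meets a fixed line. Two general members are disjoint. Otherwise the family would be concurrent or coplanar, contrary to (a). Choosing $r-1$ members gives an $(r-1)$-dimensional family of configurations, a contradiction.

Choose an irreducible $T$ whose lines sweep out $Y$. The map $U|_T\to Y$ is finite. If its degree exceeded one, a general line of $T$ would meet infinitely many lines. So it is birational.

(c) Let $\mathbb G$ be the Grassmannian of lines. Let $\mathcal K$ and $\mathcal E$ be the bundles of forms of degrees $1$ and $d$ vanishing on the line. The bundle $\mathcal E$ is a quotient of $\mathcal K\otimes S_{d-1}$, and $\mathcal K(1)=\bigwedge^{r-1}\mathcal K^*$. Hence $\mathcal E(1)$ is globally generated.

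The total space $\mathcal P$ of $\mathcal E$ is the universal variety of lines. It has dimension $\dim S_d+r-2$, and
$$c_1(T_{\mathcal P})=\left(r+2-\tfrac12d(d+1)\right)c_1(\mathcal O_{\mathbb G}(1)).$$

Suppose the general fiber of $\mathcal P\to S_d$ contains a rational curve of degree $\Delta>0$. Take a component, dominating $S_d$, of the space of such parametrized curves in fibers. It is invariant under $GL(V)$.

At a general member $\varphi$, let $\mathcal N$ be the quotient of $\varphi^*T_{\mathcal P}$ by the saturation of the subsheaf generated by deformations in this component. The kernel has nonnegative degree, and $\operatorname{rank}\mathcal N\le r-3$. By invariance, $\varphi^*\mathcal E$ surjects onto $\mathcal N$. Therefore
$$\deg\varphi^*T_{\mathcal P}\ge\deg\mathcal N\ge-(r-3)\Delta.$$
This says $(r+1)(r+2)/2\le2r-1$, which is false. $\square$

### 2.2. The obstruction bundle

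From now on $e\ge2$. Let $M$ be the space of pairs $(F,f)$, where $f:\mathbb P^1\to X_F$ has degree $e$ and is birational onto its image. Represent $f$ by an element of $V\otimes A_e$.

The Euler and normal bundle sequences identify $H^0(f^*T_X(-1))$ and $H^1(f^*T_X(-1))$ with the kernel and cokernel of
$$dF_f:V\otimes A_{e-1}\longrightarrow A_{ed-1}.$$
Their dimensions differ by $\iota e$. Define
$$\operatorname{Ob}(F,f)=\{\lambda\in A_{ed-1}^*:\lambda\circ dF_f=0\}.$$
Let $y=f(0)$, and let $I_y\subset S_d$ be the space of forms vanishing at $y$. Each $\lambda$ defines a functional on $I_y$ by
$$\ell_{f,\lambda}(G)=\lambda\big(G(f)/z\big).$$

Let $W$ be a smooth irreducible variety, generically finite over its image in $M$ and dominating $S_d$. Assume that the family $W$ is invariant under reparametrizations fixing $0$. After shrinking $W$, the type $(j,\delta)$ is constant and the spaces $\operatorname{Ob}$ form a vector bundle.

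Let $B$ be the closure of the image of
$$W\longrightarrow S_d\times\mathbb P^{r+1},\qquad(F,f)\longmapsto(F,f(0)),$$
and put $b=\dim B-\dim S_d$. Fix a general point $(F,f)$ of $W$, and let $W_y$ be the component through it of the fiber of $W\to B$. Its curves sweep out an irreducible variety $Z\subset X_F$, of dimension $m$. Invariance under reparametrization gives
$$\dim W_y\ge m+1.\tag{2.1}$$

**Lemma 2.2.** *There is a subspace $\Lambda\subset I_y^*$ of dimension at most $r-b$ which contains $\ell_{f',\lambda}$ for all $f'\in W_y$ near $f$ and all $\lambda\in\operatorname{Ob}(F,f')$.*

**Proof.** Put $T=\{G:(G,0)\in T_{(F,y)}B\}$. This is a subspace of $I_y$ of dimension at least $\dim S_d+b-r-1$. Its annihilator $\Lambda$ has dimension at most $r-b$.

The map $W\to B$ is smooth near $(F,f)$. So each $G\in T$ lifts to a first order deformation of $(F,f')$ fixing $f'(0)$. This means that
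$$G(f')+z\,dF_{f'}(v)=0$$
for some $v\in V\otimes A_{e-1}$. Hence $\ell_{f',\lambda}(G)=0$. $\square$

**Lemma 2.3.** *Suppose $m\ge\iota e$. Then $\operatorname{Ob}(F,f)\ne0$ and $m\le r-1$. For each $1\le u\le m+1-e+j$, there are tangent vectors $zv_1,\dots,zv_u$ to $W_y$ and linear forms $L_1,\dots,L_u$ vanishing on $R$ such that*
$$\det\big(L_\beta(v_\alpha)\big)\not\equiv0.\tag{2.2}$$

**Proof.** By (2.1), we have $h^0(f^*T_X(-1))>\iota e$, so $\operatorname{Ob}(F,f)\neq0$. If $m=r$, then $f^*T_X(-1)$ would be generically generated by sections, and its $H^1$ would vanish. So $m\le r-1$.

By Lemma 2.1(a), the variety $Z$ is not a cone with vertex $y$. Its embedded tangent space at a general point therefore does not contain $y$.

The affine tangent space of $Z$ at a general point $f(z)$ has dimension $m+1$. It meets the $(e-j+1)$-dimensional affine span of $R$ in dimension at most $e-j$. So its image modulo that span has dimension at least $m+1-e+j$. By generic smoothness, this image is spanned by the values of tangent vectors to $W_y$. This gives (2.2). $\square$

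### 2.3. The leading order term

**Lemma 2.4.** *Suppose $v_\alpha,L_\beta$ are as in (2.2), and $1\le k\le d$ satisfies $\binom{k+u}{u}>r-b$. For every $\lambda\in\operatorname{Ob}(F,f)$ there is a nonzero $\omega\in A_{(e-1)k}$ such that*
$$\lambda\big(z^{k-1}\omega\,Q(f)\big)=0\qquad\text{for all }Q\in S_{d-k}.\tag{2.3}$$
*If $u=1$ and $j=0$, we may take $\omega=L_1(v_1)^k$.*

**Proof.** Choose a holomorphic family in $W_y$ of the form
$$f_s=f+z\Big(\sum_{\alpha=1}^u s_\alpha v_\alpha+O(|s|^2)\Big).$$
Extend $\lambda$ to a section $\lambda_s$ of $\operatorname{Ob}$, and put $\ell_s=\ell_{f_s,\lambda_s}$.

By Lemma 2.2, all derivatives of $\ell_s$ at $0$ lie in $\Lambda$. Those of order at most $k$ are therefore linearly dependent. Let $\sigma(\partial_s)\neq0$ be the highest order part of a relation among them, and let $k'\le k$ be its order.

Choose a linear form $L_0$ vanishing at $y$ but not on $R$, and write $L_0(f)=z\eta_0$. Let $\eta$ be the matrix $(L_\beta(v_\alpha))$. For a homogeneous polynomial $P$ of degree $k'$, consider
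$$G=P(L_1,\dots,L_u)\,L_0^{k-k'}Q\in I_y.$$
Then
$$\ell_s(G)=\lambda\big(z^{k-1}P(s\eta)\,\eta_0^{k-k'}Q(f)\big)+O(|s|^{k'+1}).$$
Derivatives of order below $k'$ vanish at $0$. So the relation gives (2.3), with
$$\omega=\eta_0^{k-k'}\,\sigma(\partial_s)P(s\eta).$$
Since $\eta$ is invertible at some value of $z$, we can choose $P$ so that $\omega\ne0$.

If $j=0$, every element of $A_e$ is the pullback of a linear form. When also $u=1$, choose $\eta_0=L_1(v_1)$. $\square$

### 2.4. Obstructions with small support

We say that $\lambda\in A_{ed-1}^*$ is *supported on* an effective divisor $\Gamma\subset\mathbb P^1$ if it kills all sections vanishing on $\Gamma$.

**Lemma 2.5.** *Assume $\iota e\le r-1$.*

*(a) For general $F$, the maps to $X_F$ of type $(j,\delta)$ form a set of dimension at most*
$$\mu=\iota e+r-j(r-e+1+j)+\delta.$$

*(b) Assume also $\delta\le j$ and $d\ge2j+3$. For each map $f$ of this type, let $\mathcal L_f\subset\mathbb P(A_{ed-1}^*)$ be a set of dimension at most $\pi$, varying constructibly with $f$. Suppose each of its elements is supported on a divisor of degree at most $e(d-j-2)$. Then, for general $F$, the maps to $X_F$ for which $\mathbb P\operatorname{Ob}(F,f)$ meets $\mathcal L_f$ form a set of dimension at most*
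$$\mu+\pi-(r-\delta)(e-\delta).$$

**Proof.** (a) The coefficient matrix of $f$ has size $(r+2)\times(e+1)$ and rank $e+1-j$. So these maps to $\mathbb P^{r+1}$ have at most
$$(r+2)(e+1)-1-j(r-e+1+j)$$
parameters. Our assumption gives $d\ge e+2$. By (A1), containing $R$ imposes $ed+1-\delta$ conditions on $F$. The difference is $\mu$.

(b) Fix $f$ and $[\lambda]\in\mathcal L_f$. We count the further conditions imposed on $F$ by $\lambda\circ dF_f=0$.

Choose a supporting divisor $\Gamma$ of degree at most $e(d-j-2)$ which is minimal under inclusion, and trivialize $\mathcal O(1)$ along it. Then $\lambda$ is a functional on $\mathcal O_\Gamma$. By minimality, the pairing $(a,a')\mapsto\lambda(aa')$ on $\mathcal O_\Gamma$ is perfect.

If $\deg\Gamma\le e$, then $A_{e-1}\to\mathcal O_\Gamma$ is onto. The partial derivatives of $F$ have no common zero, so $dF_f$ also maps onto $\mathcal O_\Gamma$. Thus $\lambda$ is not an obstruction for any smooth $X_F$.

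Suppose $\deg\Gamma>e$, and put $q=r-\delta$. By (A1) and (A3), there are forms $G_1,\dots,G_q$ of degree $j+2$ which vanish on $R$ and have independent differentials at each point of $f(\Gamma)$. Choose a $q$-dimensional subspace $V'\subset V$ on which these differentials remain independent. Then
$$V'\otimes A_{e-1}\longrightarrow\mathcal O_\Gamma^{\,q},\qquad v\longmapsto\big((dG_\alpha)_f(v)\big)_\alpha$$
is injective, with image of dimension $qe$.

Consider the forms $F=\sum Q_\alpha G_\alpha$ with $Q_\alpha\in S_{d-j-2}$. By (A1) and the bound on $\deg\Gamma$, the tuples $(Q_\alpha(f))$ fill a subspace of $\mathcal O_\Gamma^{\,q}$ of codimension at most $q\delta$. Therefore the bilinear form
$$(F,v)\longmapsto\lambda(dF_f(v))=\sum_\alpha\lambda\big(Q_\alpha(f)\,(dG_\alpha)_f(v)\big)$$
has rank at least $q(e-\delta)$.

So $\lambda$ imposes at least this many linear conditions on the forms vanishing on $R$. Counting triples $(f,[\lambda],F)$ proves (b). $\square$

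### 2.5. Proof of Theorem 0.2(a) and (b)

Put $\varepsilon=0$ if $\iota\ge2$, and $\varepsilon=1$ if $\iota=1$. Lemma 2.1 treats $e=1$, and only finitely many other degrees need consideration.

The condition $\dim Z_e(y)\ge\iota e+\varepsilon$ is constructible in $(F,y)$. If it holds at some point of a general hypersurface, we obtain a family $W$ as in Section 2.2 with
$$\iota e+\varepsilon\le m\le r-1,$$
the second inequality coming from Lemma 2.3. We derive a contradiction in three steps.

**Step 1. The type of the curves.** The curves of $W_y$ have at least $m-1$ parameters. Allowing all parametrizations gives at least $m+2$ parameters, so $\mu\ge m+2$. For $j\ge1$ this implies
$$(j-1)(r-e)+j(j+1)-\delta\le e-2-\varepsilon.$$
The bound $\delta\le j(j+1)/2$ of (A2) gives $e\ge2j+1$. Then (A2) gives $\delta\le j$, and so
$$(j-1)(r-e)+j^2\le e-2-\varepsilon.$$

If $\iota\ge2$, then $r-e>e$. Hence $j=1$, $e\ge3$ and $r\ge7$. If $\iota=1$, then $r-e\ge2$, and hence $r\ge(j+1)^2+2$. When $j=0$ we have $\delta=0$.

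We are therefore in one of the following cases. The last column gives a value of $u$ allowed by Lemma 2.3.

| $\iota$ | $j$ | Lower bound for $r$ | $u$ |
|---|---|---|---|
| $\ge2$ | $0$ | $5$ | $3$ |
| $\ge2$ | $1$ | $7$ | $3$ |
| $1$ | $0$ | $4$ | $2$ |
| $1$ | $1$ | $6$ | $3$ |
| $1$ | $\ge2$ | $4j+3$ | $4$ |

**Step 2. The order of the relation.** Let $k\ge1$ be minimal with $\binom{k+u}{u}>r$, so that $r\ge\binom{k-1+u}{u}$. We claim that
$$r-2k-2j\ge\max\{0,\ k+j(3-2j)-2-\varepsilon\}.\tag{2.4}$$
For $k\le2$ this follows from the table. For $k\ge3$ there are three cases.

- If $u=2$, use $r\ge\binom{k+1}{2}\ge3k-3$.
- If $u=3$, use $r\ge\binom{k+2}{3}\ge3k+1$.
- If $u=4$ and $k=3$, use $r\ge4j+3\ge2j+7$. If $u=4$ and $k\ge4$, average $r\ge4j$ with $r\ge\binom{k+3}{4}\ge6k$.

In all cases $d\ge(r+5)/2$, so (2.4) gives $d\ge k+j+3$. We also have $d\ge2j+3$. This is immediate for $j\le1$, and for $j\ge2$ it follows from $d=r+1$.

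**Step 3. The count.** By Lemmas 2.3 and 2.4, a general member of $W$ has a nonzero obstruction satisfying (2.3). Let $\mathcal L_f$ consist of all $[\lambda]$ satisfying (2.3) for some $\omega\ne0$.

There are $(e-1)k$ parameters for $[\omega]$. For fixed $\omega$, the solutions $\lambda$ form a vector space of dimension $ek-1+\delta$, by (A1). So we may take
$$\pi=(2e-1)k-2+\delta.$$
By (A1) and (A3), each such $\lambda$ is supported on a divisor of degree at most
$$ek-1+2\delta\le e(k+1)\le e(d-j-2).$$

Lemma 2.5(b) applies, and its bound increases with $\delta$. Putting $\delta=j$ and using (2.4), we obtain
$$\dim W_y\le\iota e+k+j(3-2j)-2-(e-1)(r-2k-2j)\le\iota e+\varepsilon\le m.$$
This contradicts (2.1). $\square$

### 2.6. Proof of Theorem 0.2(c)

We first treat the geometric generic hypersurface. Suppose the assertion fails for a subvariety $Y$, and choose a resolution $\widetilde Y$.

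There is then a component of the space of free maps $\mathbb P^1\to\widetilde Y$ whose curves through a general point sweep out dimension $m\ge e$. Its general member maps birationally onto a curve of degree $e$ in $X$. Spread this component out over a base étale over $S_d$. We obtain a family $W$ as in Section 2.2, invariant under all reparametrizations, with
$$b=\dim Y\ge e.$$
By Lemma 2.3, we have $e\le r-1$.

By (2.1), the maps of this family to a general $X_F$ have dimension at least $b+m+1\ge2e+1$. If $j\ge1$, then (A2) gives $\mu\le2e-1$, contrary to Lemma 2.5(a). So $j=\delta=0$.

Fix a general member $f$ and a nonzero $\lambda\in\operatorname{Ob}(F,f)$. Lemma 2.3 gives a tangent vector $zv$ and a linear form $L$ vanishing on $R$ with $\eta=L(v)\ne0$. Here $v$ comes from a section of $f^*T_{\widetilde Y}(-1)$.

Since $f$ is free in $\widetilde Y$, the vector $(z-a)v$ is tangent to a deformation fixing $f(a)$, for every $a$. For general $a$, we can therefore apply Lemma 2.4 with $a$ in place of $0$, with $u=1$ and $k=r-e$. It gives
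$$\lambda\big((z-a)^{k-1}\eta^kA_{e(d-k)}\big)=0.$$
The polynomials $(z-a)^{k-1}$ span $A_{k-1}$. Hence $\lambda$ is supported on the divisor of $\eta^k$, which has degree $k(e-1)\le e(d-2)$.

As $\eta\in A_{e-1}$ varies, such $[\lambda]$ have at most $\pi=(k+1)(e-1)-1$ parameters. Since $k\le r-2$, Lemma 2.5(b) bounds the dimension of our family of maps by
$$e+r+\pi-re\le0.$$
This contradiction proves the assertion for the geometric generic hypersurface.

To pass to a Zariski open set, fix $2\le e\le r$; larger $e$ need no argument. Put $Y^0=X$. Let $Y^{i+1}$ be the closure of the set of points through which the rational curves of degree $e$ in $Y^i$ sweep out dimension at least $e$.

On the geometric generic hypersurface, $Y^{i+1}$ contains no component of $Y^i$. Hence $Y^{r+1}=\varnothing$. These finitely many constructions spread out over a dense open subset of $S_d$, so $Y^{r+1}=\varnothing$ for general $X$ too. A subvariety violating (c) would lie in every $Y^i$, so none exists. $\square$

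## 3. Application to the quartic threefold

Theorem 0.1 turns computations in quantum cohomology into counts of maps. We give one in index one.

**Corollary 3.1.** *Let $X\subset\mathbb P^4$ be a general quartic, and let $g\ge2$ and $n\ge16(g+1)$. The number of maps of degree $3(n+g-1)$ from a general $n$-pointed curve of genus $g$ to $X$, with prescribed general values at the marked points, is*
$$2^{22(g-1)}\cdot277344^{\,n}.$$

**Proof.** Set the quantum parameter equal to $1$. The virtual count is $\int_X\mathrm{pt}^{*n}*\mathsf E^{*g}$, where $\mathsf E$ is the quantum Euler class [BP]. The known multiplication table, which follows from Givental's mirror theorem [G], is
$$\begin{aligned}
H*H&=H^2+80H+3888,\\
H*H^2&=H^3+80H^2+13600H+504576,\\
H*H^3&=3888H^2+504576H+18323712.
\end{aligned}$$
The even quantum cohomology is thus $\mathbb C[H]/\big((H+24)^3(H-232)\big)$.

The factor at $H=232$ has no odd part, since odd classes are nilpotent and the pairing is perfect. Its idempotent has integral $4/256^3=2^{-22}$. On it, $\mathsf E$ acts by $2^{22}$, and $\mathrm{pt}=H^3/4$ acts by $277344$.

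The other factor is local and nonreduced. There $\mathsf E$ lies in the socle, so $\mathsf E*\mathsf E=0$. That factor contributes nothing for $g\ge2$, and the result follows from Theorem 0.1. $\square$

## 4. Appendix

Let $R$ be an integral projective curve of degree $e\ge2$ and arithmetic genus $\delta$, with normalization $\mathbb P^1$. Suppose it spans a linear space of dimension $e-j$.

**(A1)** The ideal sheaf of $R$ is $(j+2)$-regular [GLP]. In particular, it is generated by forms of degree $j+2$. For $a\ge j+1$, the map $S_a\to H^0(\mathcal O_R(a))$ is onto, and its target has dimension $ea+1-\delta$.

**(A2)** Castelnuovo's bound [H, Ch. 3] states that
$$\delta\le\sum_{a\ge0}\max\{0,\ j-a(e-j-1)\}.$$
Thus $\delta\le j(j+1)/2$ always, and $\delta\le j$ if $e\ge2j+1$.

**(A3)** The conductor of $R$ defines a divisor of degree at most $2\delta$ on $\mathbb P^1$ [S, Ch. IV]. Sections of $\mathcal O(ea)$ vanishing on it descend to $\mathcal O_R(a)$. At each point of $R$, the embedding dimension is at most the multiplicity, which is at most $\delta+1$.
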